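\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ee}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\smax}{s_{\max}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\DeclareMathOperator{\logit}{logit}

\title{Optimal Stake-Based Committee Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Proof-of-stake systems delegate their work to small random committees. An adversary holding an $\alpha$ fraction of the stake breaks the system if it obtains a $\beta>\alpha$ fraction of a committee's votes. The standard design draws members independently in proportion to stake. A recent line of work, beginning with fait accompli selection, has produced successively better tradeoffs between committee size and security, but the best possible tradeoff has remained unknown.

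We determine it. For every distribution of stake among $n$ parties and every committee size $m$, we give an explicit exponent $\cE$ and an efficient scheme that fails with probability at most $O(n)e^{-\cE}$. Conversely, every scheme, whatever its weights and correlations, fails with probability at least $n^{-O(1)}e^{-\cE}$ once the adversary's budget is raised by four times the largest individual stake. Up to this change of budget, our scheme is within $O(\log n)$ members of optimal on every instance. When no party holds a constant share and the $m$ largest parties are bounded away from forming a perfectly safe committee, the exponent is asymptotically exact for $m=\omega(\log n)$ with no change of budget.

Our scheme selects a party with a probability that is a \emph{logistic} function of its stake, and we show that selecting in proportion to stake can waste a constant fraction of the committee. We also obtain matching bounds when all seats must carry equal votes, through a randomized divisor method. Finally, we give an approximation scheme for weighted committees that covers stake distributions with very large parties.
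\end{abstract}

\section{Introduction}

How small can a committee be if it must be trusted to act for everyone? A proof-of-stake ledger may have many thousands of participants, too many to vote on every block, so it draws a committee and lets the committee vote. Each extra member costs messages and signatures. Each missing member makes it likelier that, by bad luck, a dishonest minority of the stake controls the committee.

The familiar answer is to fill each of $m$ seats by an independent draw in proportion to stake. If the adversary owns an $\alpha$ fraction of the stake and needs a $\beta$ fraction of the seats, it succeeds with probability about $e^{-m\KL{\beta}{\alpha}}$, where $D$ denotes relative entropy. This guarantee makes no use of how the stake is distributed, although that information is public.

In 2023, Ga\v{z}i, Kiayias, and Russell~\cite{GKR} showed that one can do considerably better by seating large stakeholders outright and drawing lots for what remains. Sun, Yu, and Hou~\cite{SYH} then found that it helps to give up proportional representation, and Sun and Yu~\cite{SY} recently obtained gains for decentralized stake distributions as well. Each of these designs improves on its predecessors, but to our knowledge there has been no lower bound saying where the improvements must stop. We therefore ask: \emph{For a given stake distribution, what is the best tradeoff between size and security, and which scheme attains it?}

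\subsection{Example}

Suppose that $1050$ coins are held by $n=600$ parties as in Table~\ref{tabExample}. Let $\alpha=1/3$, $\beta=1/2$, and $m=240$.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
Coins per party & Number of parties & Lottery probability & Votes if seated\\
\midrule
1 & 350 & $8/35$ & 3\\
2 & 210 & $4/7$ & 3\\
7 & 40 & $1$ & 7\\
\bottomrule
\end{tabular}
\caption{A stake distribution and a logistic scheme with $240$ members.}
\label{tabExample}
\end{table}

With $240$ independent draws, an adversary holding $350$ coins wins half of the seats with probability about $7\cdot10^{-8}$. We could instead seat the $40$ large parties and make $200$ independent draws from the rest. An adversary that corrupts $20$ large parties and $210$ other coins then still wins with probability about $8\cdot10^{-12}$.

Now toss a coin for every party with the probability in the third column, start over unless exactly $240$ parties are chosen, and assign votes by the last column. By Theorem~\ref{thmUpper}, no coalition with $350$ coins wins with probability above $601e^{-44.5}<3\cdot10^{-17}$. Much of this gain comes from never spending two draws on the same party. The less obvious feature is that doubling a stake from one coin to two multiplies the lottery probability by $2.5$. We will see that a nonlinearity of this kind is necessary for optimality.

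\subsection{Our Contributions and Technical Overview}

Section~\ref{secPrelim} sets up the model. We write $\OPT(m,\alpha)$ for the least worst-case failure probability of any scheme with at most $m$ weighted members, and $\smax$ for the largest share of stake held by one party.

In Section~\ref{secUpper} we define the \emph{logistic scheme} and the exponent
\begin{equation}\label{eqIntro}
\cE(m,\alpha)=\sup_{0<\rho\le\alpha}\Big[m\KL{\beta}{\rho}-\min\Big\{\sum_{i=1}^n\KL{p_i}{\rho}:\ p\in[0,\beta]^n,\ \sum_{i=1}^ns_ip_i=\alpha\Big\}\Big],
\end{equation}
where $s_i$ is the stake of party $i$. We prove that the scheme fails with probability at most $(n+1)e^{-\cE(m,\alpha)}$. Its probabilities are chosen so that a certain likelihood ratio has expectation one against every coalition, and its weights are chosen so that this ratio is large whenever the coalition wins.

In Section~\ref{secLower} we prove the matching bound
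\[
\OPT(m,\alpha+4\smax)\ \ge\ \Omega(n^{-11})\,e^{-\cE(m,\alpha)}.
\]
The attack guesses the total stake of the committee and then corrupts parties independently. The change of measure loses only a polynomial factor thanks to a lemma on the vertices of slices of the cube, which needs no assumption on stakes or weights. We then bound the effect of the term $4\smax$, which gives a comparison at equal budgets (Corollary~\ref{corMain}). The lower bound also charges a scheme for its distance from the logistic probabilities. As a result, on a simple family of instances, every scheme that seats some parties outright and samples the others in proportion to stake needs a constant factor more members than ours, however it sets the weights (Proposition~\ref{propGap}).

In Section~\ref{secSeats} we consider committees with $m$ equal seats, of which a party may hold several. Here the optimal rule divides each stake by a common divisor and rounds up with a probability that is logistic in the fractional part. The matching attack comes from Brouwer's fixed-point theorem.

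These lower bounds say little if one party holds a large share of all stake. In Section~\ref{secWhales} we treat that case for weighted committees. For any fixed $\varepsilon>0$, we compute in polynomial time a scheme with at most $(1+\varepsilon)m$ members whose failure probability at budget $\alpha-\varepsilon$ is at most $\mathrm{poly}(m)\cdot\OPT(m,\alpha)$.

\subsection{Related Work}

Random committees underlie protocols such as Algorand~\cite{Algorand}. The closest work to ours is that of Ga\v{z}i et al.~\cite{GKR}, who study the size--security tradeoff for both weighted and unweighted committees. Our voting weights have the same shape as in their weighted fait accompli scheme: proportional to stake for the parties that are always seated, and equal for the others. Sun et al.~\cite{SYH} discovered that proportionality can be suboptimal. The heavy-coin scheme of Sun and Yu~\cite{SY} improves on independent sampling even when there are no large parties to seat. Our lower bounds hold for every distribution over committees, so they limit these designs and any future ones in this model. We do not attempt a numerical comparison on deployed ledgers.

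Committees that never fail are studied under the name \emph{weight reduction} by Tonkikh and Freitas~\cite{Swiper} and Zinovyev~\cite{Zinovyev}. The former use deterministic divisor rounding, which is a limiting case of our rule in Section~\ref{secSeats}. Randomized rounding of seat shares with exactly proportional expectations was proposed for legislatures by Grimmett~\cite{Grimmett}.

Tossing independent coins and conditioning on the sample size is H\'ajek's rejective sampling~\cite{Hajek}; see also Chen et al.~\cite{CDL}. Aronow and Lopatto~\cite{AL} study minimax sampling designs for unbiased estimation under squared error, whereas our criterion is a tail probability and bias is allowed. Our proofs use the standard change-of-measure method of large deviations and the Pythagorean inequality for relative entropy of Csisz\'ar~\cite{Csiszar}. Lemma~\ref{lemSlice} is a weighted relative of the theorem of B\'ar\'any and Lov\'asz~\cite{BL} that a centrally symmetric simple $k$-polytope has at least $2^k$ vertices. The idea of counting vertices by optimizing a random linear function appears, for example, in Barvinok~\cite{Barvinok}.

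\section{Preliminaries}\label{secPrelim}

There are $n\ge2$ parties with stakes $s_1,\dots,s_n>0$ summing to one. We write $x(A)=\sum_{i\in A}x_i$ for a vector $x$ and a set $A\subseteq[n]$, and $A_i$ for the indicator of $i\in A$. Fix $0<\alpha<\beta<1$. Constants in asymptotic notation may depend on $\alpha$ and $\beta$, and logarithms are natural. In running times, we count as one step an arithmetic operation, an exponential, a logarithm, a biased coin toss, or the solution of a monotone equation in one unknown.

\subsection{Committees, Schemes, and Risk}

A \emph{committee} is a vector $w\ge0$ of voting weights with $w([n])=1$. Its \emph{members} are the parties with $w_i>0$. A coalition $A$ \emph{captures} $w$ if $w(A)\ge\beta$. A \emph{scheme of size $m$} is a probability distribution over committees with at most $m$ members. The adversary knows the scheme but chooses its coalition before the draw, so the \emph{risk} of a scheme at budget $\alpha$ is
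\[
\max_{A:\ s(A)\le\alpha}\ \Pr[w(A)\ge\beta].
\]
We let $\OPT(m,\alpha)$ be the least risk of a scheme of size $m\ge1$. Independent sampling shows that $\OPT(m,\alpha)\le e^{-m\KL{\beta}{\alpha}}$.

Let $T_m$ be the total stake of the $m$ largest parties, with $T_m=1$ for $m\ge n$. Define the \emph{surplus}
\[
g=g(m,\alpha)=\alpha-\beta T_m.
\]
If $g<0$, then the $m$ largest parties, weighted in proportion to stake, cannot be captured. If $g=0$, the same holds for the $m+1$ largest. The interesting case is therefore $g>0$.

\subsection{Relative Entropy}

Let $\sigma(t)=e^t/(1+e^t)$ be the logistic function and $\logit$ its inverse. Let $H$ be the binary entropy, and let $\KL{x}{y}=x\log\frac xy+(1-x)\log\frac{1-x}{1-y}$. For vectors, $\KL{q}{p}=\sum_i\KL{q_i}{p_i}$, and a scalar paired with a vector stands for the constant vector. We use that $D$ is jointly convex, and Pinsker's inequality $\KL qp\ge2\|q-p\|_2^2$.

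For $p\in[0,1]^n$, let $\mu_p$ be the law of a random set that contains each $i$ independently with probability $p_i$. For $p,q\in(0,1)^n$, direct calculation gives
\begin{equation}\label{eqLR}
\log\frac{\mu_q(A)}{\mu_p(A)}=\KL qp+\sum_{i=1}^n(\logit q_i-\logit p_i)(A_i-q_i).
\end{equation}
Finally, Darroch~\cite{Darroch} proved that if a sum of independent Bernoulli variables has an integer mean, then the mean is a most likely value. A sum of $n$ such variables therefore equals its integer mean with probability at least $1/(n+1)$.

\section{The Logistic Scheme}\label{secUpper}

We first solve the optimization problem in~\eqref{eqIntro} (Section~\ref{subExponent}) and then turn its solution into a scheme (Section~\ref{subScheme}). It helps to think of a typical failure as follows: a $\beta$ fraction of the members is corrupt, a $\rho$ fraction of the nonmembers is corrupt, and party $i$ is corrupt with overall probability $p_i$.

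\subsection{The Optimal Exponent}\label{subExponent}

For $\rho\in(0,\alpha]$, let $\lambda=\logit\beta-\logit\rho$ and define
\begin{equation}\label{eqLogistic}
p_i^\rho=\min\{\beta,\ \sigma(\logit\rho+\theta s_i)\},\qquad
\pi_i^\rho=\frac{p_i^\rho-\rho}{\beta-\rho},
\end{equation}
where $\theta\ge0$ is chosen so that $s\cdot p^\rho=\alpha$. There is exactly one such $\theta$, because $s\cdot p^\rho$ starts at $\rho$ and increases continuously and strictly until it reaches $\beta$. Set
\[
\Psi(\rho)=\KL{p^\rho}{\rho},\qquad \Phi(\rho)=m\KL\beta\rho-\Psi(\rho),\qquad \cE(m,\alpha)=\sup_{0<\rho\le\alpha}\Phi(\rho).
\]
The next lemma shows that $p^\rho$ is the unique minimizer in~\eqref{eqIntro}, so the two definitions of $\cE$ agree.

\begin{lemma}\label{lemProj}
If $q\in[0,\beta]^n$ and $s\cdot q\ge\alpha$, then $\KL q{p^\rho}\le\KL q\rho-\Psi(\rho)$.
\end{lemma}

\begin{proof}
Write $p=p^\rho$ and $t_i=\logit p_i-\logit\rho=\min\{\theta s_i,\lambda\}$. If $t_i<\theta s_i$, then $p_i=\beta\ge q_i$. Hence
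\[
\KL q\rho-\KL qp-\KL p\rho=\sum_it_i(q_i-p_i)\ge\theta\sum_is_i(q_i-p_i)\ge0.\qedhere
\]
\end{proof}

Apply the lemma at $\rho$ with $q=p^{\rho'}$ and at $\rho'$ with $q=p^\rho$, and add the results. With Pinsker's inequality, this gives $4\|p^\rho-p^{\rho'}\|_2^2\le|\logit\rho-\logit\rho'|\cdot\|p^\rho-p^{\rho'}\|_1$. By Cauchy--Schwarz,
\begin{equation}\label{eqLip}
\|p^\rho-p^{\rho'}\|_1\le\tfrac n4\,|\logit\rho-\logit\rho'|.
\end{equation}

\begin{lemma}\label{lemMax}
If $g>0$, then $\Phi$ attains its maximum. Every maximizer satisfies $\rho\ge g$ and $\sum_i\pi^\rho_i=m$, and
\[
\cE(m,\alpha)=\sum_iH(p_i^\rho)-mH(\beta)-(n-m)H(\rho)\le n\log2.
\]
\end{lemma}

\begin{proof}
The value $\Psi(\rho)$ is the minimum of $\KL p\rho$ over a compact set that does not depend on $\rho$, and the minimizer is unique. The envelope theorem therefore gives
\begin{equation}\label{eqDeriv}
\rho(1-\rho)\Phi'(\rho)=m(\rho-\beta)+\sum_i(p_i^\rho-\rho)=(\beta-\rho)\Big(\sum_i\pi_i^\rho-m\Big).
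\end{equation}
If $\sum_i\pi^\rho_i\le m$, then $s\cdot\pi^\rho\le T_m$, so $\alpha=\rho+(\beta-\rho)\,s\cdot\pi^\rho\le\rho+\beta T_m$ and $\rho\ge g$. Thus $\Phi$ increases on $(0,g)$. It decreases near $\alpha$, since $\pi^\alpha=0$. So the maximum is attained at an interior point, where~\eqref{eqDeriv} vanishes. There, $\Phi(\rho)=\sum_i[\pi_i\KL\beta\rho+(1-\pi_i)\KL\rho\rho-\KL{p_i}\rho]$ with $p_i=\pi_i\beta+(1-\pi_i)\rho$. The entropy formula follows because $\KL x\rho+H(x)$ is affine in $x$.
\end{proof}

\subsection{Construction and Analysis}\label{subScheme}

\noindent\textbf{The logistic scheme.} Given $\rho$, draw a set $C$ from $\mu_{\pi^\rho}$ conditioned on $|C|=m$. Give each $i\in C$ a weight proportional to $v_i=\max\{\theta s_i,\lambda\}$.\medskip

Table~\ref{tabExample} is the case $\rho=1/9$. There $\lambda=\log8$, the value of $\theta s_i$ is $\log 2$ per coin, the entries of $p^\rho$ are $1/5$, $1/3$, and $1/2$, and $\Phi(\rho)\approx44.6$.

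\begin{theorem}\label{thmUpper}
If $\sum_i\pi_i^\rho=m$, then the logistic scheme has risk at most $(n+1)e^{-\Phi(\rho)}$ at budget $\alpha$. In particular, if $g>0$, then
\[
\OPT(m,\alpha)\le(n+1)\,e^{-\cE(m,\alpha)}.
\]
A logistic scheme with risk at most six times this bound can be found and sampled in time polynomial in $n$ and $\log(1/g)$.
\end{theorem}

\begin{proof}
Fix $\rho$ and write $p=p^\rho$ and $\pi=\pi^\rho$. For a set $C$, let $q^C$ be the vector equal to $\beta$ on $C$ and to $\rho$ elsewhere. Fix a coalition $A$ with $s(A)\le\alpha$, draw $C$ from $\mu_\pi$ without conditioning, and let $R=\mu_{q^C}(A)/\mu_p(A)$. The coordinates of $q^C$ are independent with means $p_i$, so $\ee R=1$.

Apply~\eqref{eqLR} to compare each of $\mu_{q^C}$ and $\mu_p$ with $\mu_\rho$. This gives
\[
\log R=|C|\,\KL\beta\rho+\lambda\sum_{i\in C}(A_i-\beta)-\Psi(\rho)-\sum_i\big(\theta s_i-(\theta s_i-\lambda)_+\big)(A_i-p_i).
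\]
A party with $\theta s_i>\lambda$ has $p_i=\beta$ and always belongs to $C$. Since $s\cdot p=\alpha$, we obtain
\[
\log R=|C|\,\KL\beta\rho-\Psi(\rho)+\sum_{i\in C}v_i(A_i-\beta)+\theta\,(\alpha-s(A)).
\]
If $|C|=m$ and $A$ captures the committee, then the last two terms are nonnegative and $R\ge e^{\Phi(\rho)}$. By Markov's inequality, the risk of the conditioned scheme is at most
\begin{equation}\label{eqCert}
e^{-\Phi(\rho)}\big/\Pr[|C|=m].
\end{equation}
Darroch's theorem and Lemma~\ref{lemMax} give the first two claims.

For the last claim, \eqref{eqLip} and~\eqref{eqDeriv} show that $\pi^\rho$ (in the $\ell_1$ norm) and $\Phi$ are $O(n)$-Lipschitz functions of $\logit\rho$. Take a grid on $[\logit g,\logit\alpha]$ whose mesh is a small constant times $n^{-2}$. At the grid point nearest to a maximizer, $\Phi\ge\cE-1$ and $\Pr[|C|=m]\ge1/(2n+2)$. We return the grid point minimizing~\eqref{eqCert}. A dynamic program over the number of parties chosen so far computes $\Pr[|C|=m]$ and samples the conditioned law in $O(nm)$ steps.
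\end{proof}

\section{Lower Bounds for Arbitrary Schemes}\label{secLower}

We now take the adversary's side. Section~\ref{subAttack} converts bounds on relative entropy into attacks, and Section~\ref{subConverse} applies this to an arbitrary scheme. Section~\ref{subGap} shows that proportional sampling falls short of the optimum.

\subsection{From Entropy to Attacks}\label{subAttack}

Our attack needs three linear functions of a random set to be near their means at the same time. The following lemma provides this for arbitrary coefficients.

\begin{lemma}\label{lemSlice}
Let $q\in(0,1)^n$, and let $M$ be a real matrix with $n$ columns and rank $d$. There is a set $B$ of $d$ coordinates with the following property. If $(Y_i)_{i\notin B}$ are independent Bernoulli variables with means $q_i$, then with probability at least $2^{-d}/\binom nd$ they extend to a vector $x\in[0,1]^n$ with $Mx=Mq$.
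\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent with $\Pr[\xi_i>t]=\sigma(\logit q_i-t)$. The linear program
\[
\max\{\xi\cdot x:\ x\in[0,1]^n,\ Mx=Mq\}
\]
is feasible and bounded, so it has an optimal basis. This consists of a set $B$ of $d$ independent columns and a feasible $x$ that is integral outside $B$, such that the following holds. If $u$ is the vector in the row space of $M$ that agrees with $\xi$ on $B$, then for each $i\notin B$ we have $\xi_i\ge u_i$ when $x_i=1$, and $\xi_i\le u_i$ when $x_i=0$.

There are finitely many candidate pairs $(B,x)$, since the coordinates outside $B$ determine $x$. Fix one, and let $Q(B,x)=\prod_{i\notin B}q_i^{x_i}(1-q_i)^{1-x_i}$. Condition on $(\xi_i)_{i\in B}$, which determines $u$. The conditions above then hold with probability
\[
Q(B,x)\prod_{i\notin B}\frac{e^{-u_ix_i}}{1-q_i+q_ie^{-u_i}}
\le Q(B,x)\prod_{i\notin B}e^{-u_i(x_i-q_i)}
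=Q(B,x)\prod_{i\in B}e^{\xi_i(x_i-q_i)}.
\]
The inequality is Jensen's, and the equality uses $u\cdot(x-q)=0$.

For $|h|<1$, the moment generating function of the logistic distribution is
\[
\ee\,e^{h\xi_i}=\Big(\frac{q_i}{1-q_i}\Big)^h\,\Gamma(1+h)\Gamma(1-h).
\]
It is convex in $h$. At both $h=-q_i$ and $h=1-q_i$ it equals $e^{H(q_i)}\Gamma(1+q_i)\Gamma(2-q_i)$, which is at most $2$ because $\Gamma\le1$ on $[1,2]$. Thus $(B,x)$ is an optimal basis with probability at most $2^dQ(B,x)$. A union bound gives $\sum_{(B,x)}Q(B,x)\ge2^{-d}$, and we take the set $B$ with the largest contribution.
\end{proof}

For the rest of the paper, let $\eta=(1-\beta)/(4n)$. Given a finite set $\cP\subseteq[0,1]^n$, call a committee $w$ \emph{$K$-exposed} to $\cP$ if there are $p\in\cP$ and $q\in[0,1]^n$ with
\[
w\cdot q\ge\beta-\eta,\qquad s\cdot q\le\alpha+\eta,\qquad \KL qp\le K.
\]

\begin{lemma}\label{lemAttack}
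Suppose a scheme outputs a committee that is $K$-exposed to $\cP$ with probability at least $\gamma$. Then its risk at budget $\alpha+4\smax$ is at least $\gamma\,\eta^6e^{-K}/(2n^3|\cP|)$.
\end{lemma}

\begin{proof}
Apply the map $y\mapsto(1-\frac1{2n})y+\frac{1+\beta}{4n}$ to every coordinate of every vector $p$ and $q$. All coordinates now lie in $[\eta,1-\eta]$. For an exposed committee $w$ we have $w\cdot q\ge\beta$ and $s\cdot q\le\alpha+1/n\le\alpha+\smax$, and $\KL qp\le K$ still holds by convexity. The adversary picks one of the modified vectors $p$ uniformly at random and draws $A$ from $\mu_p$.

Fix an exposed $w$ with its pair $(p,q)$. Define the affine functions
\[
L_i(y)=y\log\frac{q_i}{p_i}+(1-y)\log\frac{1-q_i}{1-p_i},
\]
which are at least $\log\eta$ on $[0,1]$. Apply Lemma~\ref{lemSlice} to the matrix whose three rows are $w$, $s$, and the vector of slopes of the $L_i$. We obtain a set $B$ with $|B|\le3$ and a family of vectors $x\in[0,1]^n$, integral outside $B$, with $\sum_xQ(B,x)\ge1/(2n^3)$. Each of them satisfies $w\cdot x\ge\beta$, $s\cdot x\le\alpha+\smax$, and $\sum_iL_i(x_i)=\KL qp\le K$.

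Let $A_x=B\cup\{i\notin B:x_i=1\}$. These sets are distinct, capture $w$, and have stake at most $\alpha+4\smax$. Moreover,
\[
\mu_p(A_x)=Q(B,x)\,\exp\Big(-\sum_{i\notin B}L_i(x_i)\Big)\prod_{i\in B}p_i\ \ge\ Q(B,x)\cdot e^{-K}\eta^3\cdot\eta^3.
\]
So the random coalition stays within budget and captures $w$ with probability at least $\eta^6e^{-K}/(2n^3|\cP|)$. Averaging over the scheme and fixing the best coalition within budget proves the lemma.
\end{proof}

\subsection{The Logistic Scheme is Optimal}\label{subConverse}

The \emph{inclusion vector} of a scheme lists the probability with which each party is a member. Let $\Delta$ be its Euclidean distance from the convex hull of $\{\pi^\rho:0<\rho\le\alpha\}$.

\begin{theorem}\label{thmLower}
There is a constant $c_\beta>0$, depending only on $\beta$, for which the following holds. If $g>0$, then every scheme of size $m$ has risk at least
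\[
c_\beta\,n^{-11}\exp\big(-\cE(m,\alpha)+2(\beta-\alpha)^2\Delta^2\big)
\]
at budget $\alpha+4\smax$. In particular, $\OPT(m,\alpha+4\smax)\ge c_\beta\,n^{-11}e^{-\cE(m,\alpha)}$.
\end{theorem}

\begin{proof}
Let $N=\lceil1/\eta\rceil$. For a committee $w$ with member set $C$, consider the function $\rho\mapsto\beta s(C)+\rho(1-s(C))$. It is below $\alpha$ at $\rho=0$ because $g>0$, it is at least $\alpha$ at $\rho=\alpha$, and its slope is at most one. Let $\rho(C)$ be the least element of $\{\alpha/N,2\alpha/N,\dots,\alpha\}$ at which it is at least $\alpha$. Let $q^C$ equal $\beta$ on $C$ and $\rho(C)$ elsewhere. Then $w\cdot q^C=\beta$ and $\alpha\le s\cdot q^C\le\alpha+\eta$. For $\rho=\rho(C)$, Lemma~\ref{lemProj} gives
\begin{equation}\label{eqEvery}
\KL{q^C}{p^\rho}\le|C|\,\KL\beta\rho-\Psi(\rho)\le\cE(m,\alpha).
\end{equation}

To gain the term involving $\Delta$, we adapt the attack to the scheme. For each value $\rho$ that occurs with positive probability, let $x^\rho$ be the inclusion vector conditioned on $\rho(C)=\rho$. The conditional mean of $q^C$ is $\bar p^\rho=\rho+(\beta-\rho)x^\rho$. Since $\KL q{p^\rho}-\KL q{\bar p^\rho}$ is affine in $q$,
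\[
\ee\big[\KL{q^C}{p^\rho}-\KL{q^C}{\bar p^\rho}\ \big|\ \rho(C)=\rho\big]=\KL{\bar p^\rho}{p^\rho}\ge2(\beta-\alpha)^2\|x^\rho-\pi^\rho\|_2^2.
\]
Average over $\rho$, and use Jensen's inequality and~\eqref{eqEvery}. This yields
\[
\ee\,\KL{q^C}{\bar p^{\rho(C)}}\le K:=\cE(m,\alpha)-2(\beta-\alpha)^2\Delta^2.
\]
Here $0\le K\le n$ by Lemma~\ref{lemMax}. By Markov's inequality, the committee is $(K+1)$-exposed to the set of vectors $\bar p^\rho$ with probability at least $1/(K+1)\ge1/(2n)$. There are at most $2/\eta$ such vectors, so Lemma~\ref{lemAttack} bounds the risk below by $\eta^7e^{-K-1}/(8n^4)$.
\end{proof}

Bounding the size only in expectation does not help. A scheme with at most $m$ members on average has at most $m$ members with probability at least $1/(m+1)$. Conditioning on this event, we see that its risk is at least $\OPT(m,\cdot)/(m+1)$ at every budget.

To compare sizes and budgets, we record how the exponent varies.

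\begin{lemma}\label{lemVary}
Suppose $g=g(m,\alpha)>0$. Then the following holds:
\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{itSize} For $0\le j<m$, we have $j\KL\beta\alpha\le\cE(m,\alpha)-\cE(m-j,\alpha)\le j\KL\beta g$.
\item\label{itBudget} For $0\le\delta<g$, we have $\cE(m,\alpha-\delta)\le\cE(m,\alpha)+\dfrac{m\delta}{(\beta-\alpha)(g-\delta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both maximizers in~\ref{itSize} lie in $[g,\alpha]$, and the two objectives differ by $j\KL\beta\rho$.

For~\ref{itBudget}, let $\rho'\ge g-\delta$ and $p'$ be optimal in~\eqref{eqIntro} at budget $\alpha-\delta$. Put $t=\delta/(\beta-\alpha+\delta)$, $\rho=(1-t)\rho'+t\beta$, and $p=(1-t)p'+t\beta$. Then $\rho\le\alpha$, $p\in[0,\beta]^n$, and $s\cdot p=\alpha$. By convexity, $\Psi(\rho)\le\KL p\rho\le\KL{p'}{\rho'}$. Also, $\KL\beta{\rho'}-\KL\beta\rho\le\log(\rho/\rho')\le t/\rho'$. Hence $\Phi(\rho)\ge\cE(m,\alpha-\delta)-mt/\rho'$, which implies the claim.
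\end{proof}

\begin{corollary}\label{corMain}
For every stake distribution and every $m$, the following holds:
\begin{enumerate}[label=\normalfont(\roman*)]
\item With $m+O(\log n)$ members, either the logistic scheme or a fixed committee of the largest parties has risk at most $\OPT(m,\alpha+4\smax)$ at budget $\alpha$.
\item If $g\ge8\smax$, then
\[
\log\frac1{\OPT(m,\alpha)}=\cE(m,\alpha)\pm O\Big(\log n+\frac{m\,\smax}g\Big).
\]
With $m+O(\log n+m\smax/g)$ members, one of the same two schemes has risk at most $\OPT(m,\alpha)$ at budget $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $g(m+j,\alpha)\le0$, then the $m+j+1$ largest parties have risk zero. Otherwise, by Theorem~\ref{thmUpper} and Lemma~\ref{lemVary}\ref{itSize}, the logistic scheme of size $m+j$ has risk at most $(n+1)\exp(-\cE(m,\alpha)-j\KL\beta\alpha)$. Comparing with Theorem~\ref{thmLower} gives (i). For (ii), apply Theorem~\ref{thmLower} with $\alpha-4\smax$ in place of $\alpha$, and then Lemma~\ref{lemVary}\ref{itBudget} with $\delta=4\smax\le g/2$.
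\end{proof}

Note that $\cE(m,\alpha)\ge\Phi(\alpha)=m\KL\beta\alpha$. Part (ii) therefore gives $\OPT(m,\alpha)=e^{-(1+o(1))\cE(m,\alpha)}$ whenever $\smax=o(g)$ and $m=\omega(\log n)$.

\subsection{Proportional Sampling is Not Optimal}\label{subGap}

Call a scheme \emph{concave} if it always seats some fixed set of parties, possibly empty, and seats each other party $i$ with probability $h(s_i)$, where $h$ is concave and $h(0)=0$. Weights and correlations are unrestricted. This class contains independent draws in proportion to stake, sampling without replacement with inclusion probabilities proportional to stake, and the weighted fait accompli versions of both. The next result counts only distinct members, so repeated draws of a party are free.

\begin{proposition}\label{propGap}
Let $\alpha=1/4$, $\beta=1/2$, and $m=n/4$. Let half of the parties have stake $4/(3n)$ and half have stake $2/(3n)$. There is a constant $c>0$ such that the following holds for any sequence of concave schemes that have at most $m+o(n)$ members with probability $1-o(1)$. For large $n$, their risk at budget $\alpha$ exceeds that of the logistic scheme of size $\lfloor(1-c)m\rfloor$.
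\end{proposition}

\begin{proof}
Here $g=1/12$. Let $\alpha'=\alpha-4\smax$. Consider a vector $\pi^\rho$ for budget $\alpha'$, with value $y_1$ on the larger parties and $y_2$ on the smaller ones. We have $\frac23y_1\le s\cdot\pi^\rho=(\alpha'-\rho)/(\beta-\rho)\le\frac12$. So $y_1\le3/4$, and every $p_i^\rho$ is at most $7/16$. The two values of $p^\rho$ are thus $\sigma(a+2t)$ and $\sigma(a+t)$, where $a=\logit\rho$ and $t\ge0$.

On $[a,a+2t]$ we have $\sigma''=(1-2\sigma)\sigma'\ge\sigma'/8$, which gives $y_1-y_2\ge e^{t/8}y_2$. Since $\sigma'\le1/4$ and $\beta-\rho\ge1/4$, we also have $t\ge y_1/2$. Hence $y_1-2y_2\ge y_1\tanh(t/16)\ge y_1^2/64$. Every vector in the convex hull of the $\pi^\rho$ therefore has its pair of values in the compact convex set
\[
Z=\{(y_1,y_2)\in[0,3/4]^2:\ y_1-2y_2\ge y_1^2/64\},
\]
which meets the halfplane $y_1\le2y_2$ only at the origin.

Condition the given scheme on having at most $m+o(n)$ members. This changes each inclusion probability by $o(1)$ and multiplies the risk by at most $1+o(1)$. Suppose that its distance from the convex hull satisfies $\Delta^2\le c_1n$ for a small constant $c_1$. Then the fixed set has at most $16c_1n$ parties, and the pair $(h(\frac4{3n}),h(\frac2{3n}))$ is within $O(\sqrt{c_1})+o(1)$ of $Z$. By concavity this pair lies in the halfplane, so by compactness it is close to the origin. For a small enough absolute constant $c_1$, the expected size is then at most $m/2$, and the size is at most $3m/4$ with probability at least $1/3$.

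Now apply Theorem~\ref{thmLower} with $\alpha'$ in place of $\alpha$. We apply it directly if $\Delta^2>c_1n$, and after conditioning on size at most $3m/4$ otherwise. In both cases, Lemma~\ref{lemVary} shows that the risk at budget $\alpha$ is at least $\exp(-\cE(m,\alpha)+c_2n)$ for large $n$, with an absolute constant $c_2>0$. The logistic scheme of size $\lfloor(1-c)m\rfloor$ has risk at most $(n+1)\exp(-\cE(m,\alpha)+(cm+1)\KL\beta g)$, which is smaller if $c$ is small enough.
\end{proof}

\section{Committees with Equal Seats}\label{secSeats}

Some protocols pay for each vote rather than for each member. In this section, a committee is a vector $X\in\mathbb Z_{\ge0}^n$ of seat counts with $X([n])=m$, and its weights are $w=X/m$. Let $\OPT^{\rm seat}(m,\alpha)$ be the least risk of a distribution over such vectors. We describe a family of rules in Section~\ref{subDivisor} and prove in Section~\ref{subFixed} that it contains a nearly optimal one.

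\subsection{Logistic Divisor Methods}\label{subDivisor}

Given $\lambda>0$ and $\rho\in[0,1]$, define
\[
\ell(t)=\log(1-\rho+\rho e^{\lambda t}),\qquad r(f)=\frac{e^{\lambda f}-1}{e^\lambda-1}\,e^{\ell(1)-\ell(f)}.
\]
The function $r$ increases strictly from $0$ to $1$ on $[0,1]$. For $0<\rho<1$, it is an affine rescaling of $\sigma(\logit\rho+\lambda f)$. Given a multiplier $z\ge0$, write $zs_i=k_i+f_i$ with $k_i$ an integer and $0\le f_i<1$. Set
\[
S(\lambda,\rho,z)=\sum_i\big(k_i+r(f_i)\big),\qquad
G(\lambda,\rho,z)=\lambda(\beta m-\alpha z)-\ell(1)\Big(m-\sum_ik_i\Big)+\sum_i\ell(f_i).
\]
Call the triple $(\lambda,\rho,z)$ \emph{balanced} if $S=m$. The function $S$ is continuous, nondecreasing in $\rho$, and strictly increasing in $z$ from $0$ to $\infty$. So each pair $(\lambda,\rho)$ has exactly one balanced multiplier.\medskip

\noindent\textbf{The logistic divisor method.} Given a balanced triple, let $Y_i$ be independent Bernoulli variables with means $r(f_i)$. Output $X=k+Y$, conditioned on $X([n])=m$.

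\begin{theorem}\label{thmSeatUpper}
The logistic divisor method has risk at most $(n+1)e^{-G(\lambda,\rho,z)}$ at budget $\alpha$.
\end{theorem}

\begin{proof}
We have $1-e^{-\ell(f)}=\rho(e^{\lambda f}-1)e^{-\ell(f)}$ and $e^{\lambda f-\ell(f)}-1=(1-\rho)(e^{\lambda f}-1)e^{-\ell(f)}$. Comparing each identity with its case $f=1$ shows that $\ee\,e^{(\lambda b-\ell(1))Y_i}=e^{\lambda bf_i-\ell(f_i)}$ for both $b=0$ and $b=1$. Note also that $Y_i-f_i=X_i-zs_i$. Taking $b=A_i$, we find that before conditioning, every coalition $A$ satisfies
\[
\ee\exp\Big(\lambda\big(X(A)-z\,s(A)\big)-\ell(1)\sum_iY_i+\sum_i\ell(f_i)\Big)=1.
\]
If $s(A)\le\alpha$, $X([n])=m$, and $X(A)\ge\beta m$, then the exponent is at least $G$. Markov's inequality and Darroch's theorem finish the proof.
\end{proof}

\subsection{Optimality via a Fixed Point}\label{subFixed}

For $u=(\lambda,\theta)\ge0$, $p\in[0,1]^n$, and a seat vector $X$, let
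\[
F(u,p,X)=\lambda\beta m-\theta\alpha-\sum_i\log\big(1-p_i+p_ie^{\lambda X_i-\theta s_i}\big).
\]
This function is convex in $p$. Define $q_i=p_ie^{\lambda X_i-\theta s_i}/(1-p_i+p_ie^{\lambda X_i-\theta s_i})$. Then
\begin{equation}\label{eqGrad}
\nabla_uF=(\beta m-X\cdot q,\ \ s\cdot q-\alpha),\qquad F=\KL qp+u\cdot\nabla_uF.
\end{equation}

\begin{lemma}\label{lemPrior}
Given $u=(\lambda,\theta)$ with $\lambda>0$, we can compute a vector $p^u\in[0,1]^n$ and a balanced triple whose value of $G$ is at least $F(u,p^u,X)$ for every seat vector $X$.
\end{lemma}

\begin{proof}
Let $z=\theta/\lambda$. For any $\rho\in[0,1]$, the choice $p_i=\rho e^{\lambda f_i-\ell(f_i)}$ has $1-p_i=(1-\rho)e^{-\ell(f_i)}$. The $i$th logarithm in $F$ then equals $\ell(X_i-k_i)-\ell(f_i)$. Since $\ell$ is convex and $\ell(0)=0$, we have $\ell(j)\ge j\ell(1)$ for every integer $j$. Hence $F(u,p,X)\le G(\lambda,\rho,z)$ for every $X$.

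It remains to choose $\rho$, which determines $p^u$, and a balanced triple with no smaller value of $G$. If $S(\lambda,0,z)>m$, take $\rho=0$. Then $G=\lambda(\beta m-\alpha z)$, which increases as we lower $z$ to its balanced value. If $S(\lambda,1,z)<m$, take $\rho=1$. Then $G=\lambda((1-\alpha)z-(1-\beta)m)$, which increases as we raise $z$ to its balanced value. Otherwise, by continuity, some $\rho$ makes $(\lambda,\rho,z)$ itself balanced.
\end{proof}

\begin{theorem}\label{thmSeatLower}
Given a target $\kappa\ge1$, an algorithm running in time $\mathrm{poly}(n,m,\kappa)$ either finds a balanced triple with $G\ge\kappa$ or correctly reports that
\[
\OPT^{\rm seat}(m,\alpha+4\smax)\ge e^{-\kappa}/\mathrm{poly}(n,m,\kappa).
\]
\end{theorem}

\begin{proof}
Let $L=\lceil(\kappa+1)/\eta\rceil$. Divide $U=[0,L]^2$ into squares of side $1/(m+1)$, and split each square into two triangles. Apply Lemma~\ref{lemPrior} at every grid vertex with $\lambda>0$. If some resulting triple has $G\ge\kappa$, return it. Otherwise, $F(v,p^v,X)\le\kappa$ for all these vertices $v$ and all $X$. The same holds at vertices with $\lambda=0$ if we take $p^v=0$ there. We show that the lower bound holds in this case.

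For $u\in U$, let $b_v(u)$ be its barycentric coordinates in a triangle containing it. The vector $p(u)=\sum_vb_v(u)p^v$ depends continuously on $u$. By~\eqref{eqGrad}, $F$ is $m$-Lipschitz in $\lambda$ and $1$-Lipschitz in $\theta$. Together with convexity in $p$, this gives $F(u,p(u),X)\le\kappa+1$ for all $u\in U$ and all $X$.

Fix $X$, and let $\phi(u)=(\phi_1,\phi_2)$ be the gradient in~\eqref{eqGrad}, evaluated at $(u,p(u),X)$. By Brouwer's theorem, the map sending $u$ to the nearest point of $U$ to $u+\phi(u)$ has a fixed point. There, a coordinate of $u$ equals $L$ if the same coordinate of $\phi$ is positive, and $0$ if it is negative. So~\eqref{eqGrad} gives
\[
\KL q{p(u)}+L(\phi_1)_++L(\phi_2)_+\le\kappa+1.
\]
It follows that $\KL q{p(u)}\le\kappa+1$, $(X/m)\cdot q\ge\beta-\eta$, and $s\cdot q\le\alpha+\eta$.

Finally, we replace $p(u)$ by a vector from a short list. Let $\tilde p$ be the average of the three vectors $p^v$ with weights proportional to $\lceil3n\,b_v(u)\rceil$. Each normalized weight is at least $\frac n{n+1}b_v(u)$. So $\tilde p_i\ge\frac n{n+1}p_i(u)$ and $1-\tilde p_i\ge\frac n{n+1}(1-p_i(u))$, which gives $\KL q{\tilde p}\le\kappa+2$. There are at most $2L^2(m+1)^2(3n+1)^3$ possible vectors $\tilde p$, and every seat vector is $(\kappa+2)$-exposed to this set. Lemma~\ref{lemAttack} completes the proof.
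\end{proof}

Let $\mathcal G$ be the supremum of $G$ over balanced triples. Taking $\rho=0$ and $\lambda\to0$ shows that $\mathcal G\ge0$. If $\mathcal G=\infty$, then $\OPT^{\rm seat}(m,\alpha)=0$. Otherwise, Theorem~\ref{thmSeatUpper} and Theorem~\ref{thmSeatLower} with $\kappa=\mathcal G+1$ give
\[
\OPT^{\rm seat}(m,\alpha)\le(n+1)e^{-\mathcal G},\qquad
\OPT^{\rm seat}(m,\alpha+4\smax)\ge e^{-\mathcal G}/\mathrm{poly}(n,m,\mathcal G+1).
\]

\section{Stake Distributions with Very Large Parties}\label{secWhales}

We return to weighted committees. The term $4\smax$ cannot simply be deleted from Theorem~\ref{thmLower}. Suppose that the three largest parties hold $20\%$ each, and let $\alpha=0.39$, $\beta=1/2$, and $m=3$. The surplus is positive, yet these three parties form a committee of risk zero, since the adversary can afford only one of them. The next theorem accounts for such indivisibilities by a search over a polynomial family of schemes.

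\begin{theorem}\label{thmPTAS}
Fix $\varepsilon\in(0,\alpha)$. Given any stake distribution and any $m\le n$, we can compute in polynomial time a scheme of size at most $(1+\varepsilon)m$ whose risk at budget $\alpha-\varepsilon$ is at most $(m+1)^{O_\varepsilon(1)}\,\OPT(m,\alpha)$.
\end{theorem}

\begin{proof}
Let $\xi=\varepsilon/10$. We group parties into \emph{units}, and units into \emph{classes}, as follows.
\begin{enumerate}[label=(\arabic*)]
\item A party is \emph{large} if $s_i\ge1/(\varepsilon m)$. Each large party with $s_i>\xi$ is a unit. The other large parties are packed greedily into units of stake at most $2\xi$, all but one of which have stake at least $\xi$. Each unit of large parties is a class of its own.
\item A party is \emph{tiny} if $s_i\le\xi^2/m$. Tiny parties are packed into units with stake in $[\xi/m,(1+\xi)\xi/m]$, which together form one class. This leaves a set $R$ of stake less than $\xi$.
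\item Each remaining party is a unit. These units are divided into $O_\varepsilon(1)$ classes, within each of which stakes differ by a factor of at most $1+\xi$.
\end{enumerate}
There are $d=O_\varepsilon(1)$ nonempty classes. Let class $j$ have $N_j$ units, the largest of which has stake $u_j$.

A \emph{profile} is an integer vector $a$ with $0\le a_j\le N_j$ and $\sum_ja_ju_j\le\alpha-\xi$. A \emph{design} consists of integers $0\le k_j\le N_j$ with $\sum_jk_j\le m$, and weights $v_j\ge0$. Given a design and a profile, let $Z_j$ be independent hypergeometric variables, where $Z_j$ counts the marked units in $k_j$ draws without replacement from $N_j$ units of which $a_j$ are marked. The \emph{value} of the design is the maximum, over profiles, of the probability that
\begin{equation}\label{eqDesign}
\sum_jv_j(Z_j-\beta k_j)\ge0.
\end{equation}
The value depends only on the \emph{pattern} of the design, meaning the vector $k$ together with the set of integer points of $\prod_j[0,k_j]$ that satisfy~\eqref{eqDesign}. For each $k$, the pattern is determined by the position of $v$ in an arrangement of at most $(m+1)^d$ hyperplanes in $\mathbb R^d$. So there are $P=(m+1)^{O_\varepsilon(1)}$ patterns, and they can be listed in polynomial time~\cite{Edelsbrunner}. As there are at most $(n+1)^d$ profiles, we can find a design of minimum value $V$ in polynomial time.

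First we show that $V\le Pm^d\,\OPT(m,\alpha)$. Take any scheme of size $m$. Each of its committees defines a design, in which $k_j$ is the number of units of positive weight in class $j$ and $v_j$ is their average weight (zero if there are none). Some pattern occurs with probability at least $1/P$. Take a worst profile $a$ for this pattern, and corrupt $R$ together with $a_j$ uniformly random units of each class $j$. This costs at most $\alpha$.

Fix a committee with this pattern. The numbers of corrupt units of positive weight are distributed as the $Z_j$, so they satisfy~\eqref{eqDesign} with probability at least $V$. Given these numbers, the corrupt units form uniformly random subsets, independently across classes. Among the $k_j$ cyclic shifts of a subset of size $Z_j$, at least one has weight at least the average $v_jZ_j$. So with conditional probability at least $m^{-d}$, the corrupt weight is at least $v_jZ_j$ in every class. Since $R$ is entirely corrupt, the committee is then captured. The scheme thus has risk at least $V/(Pm^d)$.

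Next we implement the best design with risk at most $V$. If $V=1$, any committee will do. Otherwise $\sum_jv_jk_j>0$, and we assign weights as follows before normalizing. In a class of type (1), divide the weight $k_jv_j$ among its parties in proportion to stake. In the class of type (2), make $k_j$ independent draws of parties in proportion to stake, each worth $v_j$. In a class of type (3), give weight $v_j$ to each of $k_j$ parties drawn uniformly without replacement. There are at most $\varepsilon m$ large parties, so the size is at most $(1+\varepsilon)m$.

Given $A$ with $s(A)\le\alpha-\varepsilon$, we build a profile under which $\sum_jv_jZ_j$ stochastically dominates the weight of $A$. For classes of type (3) and for large parties with $s_i>\xi$, let $a_j$ be the number of corrupt parties in the class. On the packed units of large parties, the corrupt fractions form a fractional knapsack solution with sizes $u_j$ and profits $k_jv_j$. An optimal fractional solution of the same cost has at most one fractional entry. Rounding it up gives values $a_j\in\{0,1\}$ with at least as much weight, at an extra cost of at most $2\xi$.

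For the class of type (2), let $y$ be the corrupt fraction of its stake, and set $a_j=\min\{N_j,\lceil yN_j\rceil+m\}$. Each of the at most $m$ draws without replacement is then marked with conditional probability at least $y$, which gives the required domination. Here $a_ju_j$ is at most $1+\xi$ times the corrupt stake of the class, plus $(m+1)u_j\le3\xi$. Altogether,
\[
\sum_ja_ju_j\le(1+\xi)(\alpha-\varepsilon)+5\xi\le\alpha-\xi.
\]
So $a$ is a profile, and $A$ captures the committee with probability at most $V$.
\end{proof}

\section{Conclusion}

Up to polynomial factors and the stake of a few parties, the size--security tradeoff for stake-based committees is given by an explicit optimization over one parameter, or over two when seats are equal. In both models it is attained by lottery probabilities that follow a logistic curve. We have not tried to optimize the polynomial factors in our lower bounds, and they would need to be sharpened to certify optimality at the committee sizes used in practice. It would also be useful to extend Theorem~\ref{thmPTAS} to equal seats, and to determine the cost of requiring each party to learn of its selection privately and independently.

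\begin{thebibliography}{99}
\bibitem{AL} P.~M. Aronow and P.~Lopatto, \emph{Minimax unbiased estimation for finite populations with bounded outcomes}, arXiv:2605.20572, 2026.
\bibitem{BL} I.~B\'ar\'any and L.~Lov\'asz, \emph{Borsuk's theorem and the number of facets of centrally symmetric polytopes}, Acta Math. Acad. Sci. Hungar., 40 (1982), pp.~323--329.
\bibitem{Barvinok} A.~Barvinok, \emph{A bound for the number of vertices of a polytope with applications}, Combinatorica, 33 (2013), pp.~1--10.
\bibitem{CDL} X.-H. Chen, A.~P. Dempster, and J.~S. Liu, \emph{Weighted finite population sampling to maximize entropy}, Biometrika, 81 (1994), pp.~457--469.
\bibitem{Csiszar} I.~Csisz\'ar, \emph{$I$-divergence geometry of probability distributions and minimization problems}, Ann. Probab., 3 (1975), pp.~146--158.
\bibitem{Darroch} J.~N. Darroch, \emph{On the distribution of the number of successes in independent trials}, Ann. Math. Statist., 35 (1964), pp.~1317--1321.
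\bibitem{Edelsbrunner} H.~Edelsbrunner, \emph{Algorithms in Combinatorial Geometry}, Springer, 1987.
\bibitem{GKR} P.~Ga\v{z}i, A.~Kiayias, and A.~Russell, \emph{Fait accompli committee selection: Improving the size-security tradeoff of stake-based committees}, in ACM CCS, 2023. IACR ePrint 2023/1273.
\bibitem{Algorand} Y.~Gilad, R.~Hemo, S.~Micali, G.~Vlachos, and N.~Zeldovich, \emph{Algorand: Scaling Byzantine agreements for cryptocurrencies}, in SOSP, 2017.
\bibitem{Grimmett} G.~Grimmett, \emph{Stochastic apportionment}, Amer. Math. Monthly, 111 (2004), pp.~299--307.
\bibitem{Hajek} J.~H\'ajek, \emph{Asymptotic theory of rejective sampling with varying probabilities from a finite population}, Ann. Math. Statist., 35 (1964), pp.~1491--1523.
\bibitem{SY} Y.~Sun and H.~Yu, \emph{Heavy-coin committee selection for the decentralized era}, technical report, National University of Singapore, 2026.
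\bibitem{SYH} Y.~Sun, H.~Yu, and R.~Hou, \emph{Committee selection with non-proportional weights}, in ACM CCS, 2025.
\bibitem{Swiper} A.~Tonkikh and L.~Freitas, \emph{Swiper: A new paradigm for efficient weighted distributed protocols}, in PODC, 2024. arXiv:2307.15561.
\bibitem{Zinovyev} A.~Zinovyev, \emph{Weight reduction in distributed protocols: New algorithms and analysis}, in DISC, 2025. IACR ePrint 2025/1076.
\end{thebibliography}

\end{document}
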